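\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{Assumption}{Assumption}[section]

\begin{document}

\begin{center}
{\bf\LARGE Short proofs of discreteness and far field invisibility\\[6pt] for finitely many directions}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
We consider a penetrable acoustic inclusion probed in finitely many directions. Bonnet-Ben Dhia, Chesnel and Nazarov showed that its non-scattering wavenumbers form a discrete set under sign conditions, and that invisible inclusions exist at any given wavenumber. We give short proofs of both results. Discreteness is obtained by completing a square and integrating by parts once. For one incident wave, an invisible inclusion is given by a formula, and it produces no exterior scattered field at all. For several incident waves, a radial inclusion suffices. This last proof also covers some configurations which the original statement allows but its proof does not reach.

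\section{Introduction}

An observer sends plane waves of wavenumber $k$ and directions $\theta_1,\dots,\theta_N$ onto an inclusion $\D\subset\R^d$, $d=2,3$, and records the far fields in the directions $-\theta_1,\dots,-\theta_N$. The data form an $N\times N$ matrix $\mathscr A(k)$. One calls $k>0$ a \emph{non-scattering wavenumber} if this matrix is singular. Such values are a finite-data counterpart of transmission eigenvalues, for which we refer to the survey \cite{CV}. The two main results of \cite{BCN} are the following.
\begin{itemize}
\item[(I)] If the contrasts have a common sign, in the whole inclusion or near its boundary, then the non-scattering wavenumbers form a discrete set \cite[Propositions 3.2, 3.3]{BCN}.
\item[(II)] Given $k$ and $\D$, there is a non trivial, real, isotropic inclusion in $\D$ for which the measurements vanish. This holds for one incident wave observed away from the forward direction \cite[Proposition 4.1]{BCN}. It also holds for the whole matrix $\mathscr A(k)$ when the vectors $\theta_m+\theta_n$, $m\le n$, are non zero and distinct \cite[Proposition 4.2]{BCN}.
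\end{itemize}

The proof of (I) in \cite{BCN} shows that the matrix is definite at an imaginary wavenumber. It uses two energy identities, one of which involves the unknown total field. That field is controlled by an exponentially weighted estimate for equations with variable coefficients, close to one of Sylvester \cite{Syl}. We keep the passage to imaginary wavenumbers, but we bound the matrix on both sides in terms of the \emph{incident} field alone. These bounds are the monotonicity inequalities of Kang, Seo and Sheen \cite{KSS} and Ikehata \cite{Ike1}, which we rederive in our setting. The weighted estimate is then no longer needed.

The proof of (II) in \cite{BCN} is a contraction argument, of a type used before for waveguides \cite{BN}. Its most economical form known to us is that of \cite{BBC}: the differential of the data with respect to the material is onto, so the implicit function theorem applies. For one incident wave, we replace this argument by a formula. The formula comes from the amplitude--phase method used in optics \cite{Phi,Liu,KHP}, applied to a smooth analogue of the neutral coated sphere of Hashin and Shtrikman \cite{HS}. For several waves, the differential need not be onto under the hypothesis of (II), as Remark \ref{tetra} shows. We work instead with radial inclusions and the optical theorem. Where the implicit function argument applies, it is also brief. The gain in this part is a single short proof of the complete statement, with no independence condition on the directions.

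Section \ref{set} fixes the notation. Section \ref{disc} proves (I), and then answers a question of \cite{BCN} on where the sign condition is needed. Section \ref{inv} proves (II) and discusses the forward direction. No result of \cite{BCN} is used.

\section{Setting}\label{set}

Let $\D\subset\R^d$ be a non empty bounded Lipschitz open set with boundary $\Gamma$, and let $\Sp$ be the unit sphere. The inclusion is described by a real symmetric matrix field $A$ and a real function $\rho$. Both are measurable, bounded and uniformly positive, and $A=\Id$, $\rho=1$ outside $\D$. For $\theta\in\Sp$, set $e_\theta(x)=e^{ik\theta\cdot x}$. The total field $u_\theta\in H^1_{\rm loc}(\R^d)$ solves
\begin{equation}\label{pb}
\begin{array}{|l}
-\dv(A\nabla u_\theta)=k^2\rho\,u_\theta\quad\mbox{in }\R^d,\qquad u_\theta=e_\theta+u_{\rm s},\\[4pt]
r^{(d-1)/2}(\partial_ru_{\rm s}-iku_{\rm s})\to0\quad\mbox{as }r=|x|\to\infty.
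\end{array}
\end{equation}
The far field is defined by $u_{\rm s}(r\omega)=e^{ikr}r^{-(d-1)/2}(u_{\rm s}^\infty(\omega,\theta)+O(1/r))$.

Let $\Phi$ be the outgoing fundamental solution of $-\Delta-k^2$, equal to $\frac i4H_0^{(1)}(k|x|)$ if $d=2$ and to $e^{ik|x|}/(4\pi|x|)$ if $d=3$. The field $u_{\rm s}$ is the convolution of $\Phi$ with $\dv((A-\Id)\nabla u_\theta)+k^2(\rho-1)u_\theta$. Hence (see \cite{CK} for this background)
\begin{equation}\label{ff}
u_{\rm s}^\infty(\omega,\theta)=-c_d\,b_k(u_\theta,e_{-\omega}),\qquad
b_k(u,v):=\int_\D(A-\Id)\nabla u\cdot\nabla v-k^2(\rho-1)uv,
\end{equation}
where $c_2=e^{i\pi/4}/\sqrt{8\pi k}$ and $c_3=1/(4\pi)$. For distinct directions $\theta_1,\dots,\theta_N$, we set
\[
\mathscr A_{mn}(k)=u_{\rm s}^\infty(-\theta_m,\theta_n)=-c_dM_{mn}(k),\qquad M_{mn}(k):=b_k(u_{\theta_n},e_{\theta_m}).
\]
A set of wavenumbers is \emph{discrete} if it has no accumulation point in $(0,\infty)$. It may be empty.

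\section{Discreteness of non-scattering wavenumbers}\label{disc}

We start from the same standard fact as \cite{BCN}. Let $P$ be $-\rho^{-1}\dv(A\nabla\,\cdot)$, or the Neumann Laplacian outside $\overline\D$. View $\mathcal R(k)=(P-k^2)^{-1}$ as a map from compactly supported $L^2$ functions to functions that are $H^1$ on bounded sets. It extends meromorphically from $\im k>0$ to $\mathbb C\setminus(-\infty,0]$, and it gives outgoing solutions at every $k>0$ that is not a pole \cite{SZ}.

If $\zeta\in C_c^\infty(\R^d)$ equals $1$ near $\overline\D$, then
\[
u_\theta=(1-\zeta)e_\theta+\mathcal R(k)(\Delta+k^2)\big((1-\zeta)e_\theta\big).
\]
So $M$ is meromorphic. Poles are isolated, and so are the zeros of $\det M$ unless it vanishes identically. It is therefore enough to show that $M(i\kappa)$ is invertible for one $\kappa>0$.

At $k=i\kappa$ all the fields are real. Fix $\alpha\in\R^N\setminus\{0\}$ and write
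\[
v=\sum_n\alpha_ne^{-\kappa\theta_n\cdot x},\qquad \sum_n\alpha_nu_{\theta_n}=v+w,\qquad V=(\nabla v,\kappa v),\qquad W=(\nabla w,\kappa w).
\]
Then $\Delta v=\kappa^2v$ and $w\in H^1$. Exponentials with distinct exponents are linearly independent on every non empty open set. Hence neither $v$ nor $\nabla v$ vanishes identically on such a set.

\subsection{Sound hard obstacle}

This preliminary case is already immediate in \cite{BCN}, and we recall that argument for completeness. The equation is now $\Delta u+k^2u=0$ outside $\overline\D$, with $\partial_\nu u=0$ on $\Gamma$, where $\nu$ points out of $\D$. The scattering matrix is $c_dB(k)$ with $B_{mn}=\langle\partial_\nu e_{\theta_m},u_{\theta_n}\rangle_\Gamma$, and the reduction above applies to $B$. Since $\partial_\nu w=-\partial_\nu v$, Green's formula gives
\[
\alpha^\top B(i\kappa)\alpha=\langle\partial_\nu v,v\rangle_\Gamma-\langle\partial_\nu w,w\rangle_\Gamma=\int_\D|V|^2+\int_{\R^d\setminus\overline\D}|W|^2>0.
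\]

\begin{proposition}
The non-scattering wavenumbers of a sound hard obstacle form a discrete set.
\end{proposition}

\subsection{Penetrable inclusion}

Let $\Lambda=\operatorname{diag}(A,\rho)$, a positive matrix of size $d+1$. Testing the equation for $w$ against $w$ gives
\[
\int_{\R^d}\Lambda W\cdot W+(\Lambda-\Id)V\cdot W=0.
\]
By definition, $\alpha^\top M(i\kappa)\alpha=\int(\Lambda-\Id)(V+W)\cdot V$. Subtract the vanishing integral from this expression, or add it and complete the square. With $Z=W+(\Id-\Lambda^{-1})V$, the two results are
\begin{equation}\label{two}
\alpha^\top M(i\kappa)\alpha=\int_\D(\Lambda-\Id)V\cdot V-\int_{\R^d}\Lambda W\cdot W
=\int_\D(\Id-\Lambda^{-1})V\cdot V+\int_{\R^d}\Lambda Z\cdot Z.
\end{equation}
The four assumptions of \cite[\S3.2]{BCN} can be written as follows, with a sign $s\in\{-1,1\}$.

\begin{Assumption}\label{A1}
In $\D$, we have $s(A-\Id)\ge0$ and $s(\rho-1)\ge0$. At least one of these two quantities is uniformly positive on a non empty open subset of $\D$.
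\end{Assumption}

\begin{Assumption}\label{A2}
For some open set $\V\supset\Gamma$, we have $s(A-\Id)\ge0$ and $s(\rho-1)\ge c>0$ in $\D\cap\V$.
\end{Assumption}

\begin{proposition}\label{main1}
Under Assumption \ref{A1} or Assumption \ref{A2}, the non-scattering wavenumbers of Problem \eqref{pb} form a discrete set.
\end{proposition}

\begin{proof}
Put $H=\Id-\Lambda$ if $s=-1$, and $H=\Id-\Lambda^{-1}$ if $s=1$. By \eqref{two},
\[
s\,\alpha^\top M(i\kappa)\alpha\ge\int_\D HV\cdot V.
\]
The matrix $H$ is bounded. Its two blocks are non negative, or uniformly positive, wherever $s(A-\Id)$ and $s(\rho-1)$ respectively are. Under Assumption \ref{A1}, the right-hand side is therefore positive for every $\kappa$.

Under Assumption \ref{A2}, the set $K=\overline\D\setminus\V$ is a compact subset of $\D$. Take a non negative $\chi\in C_c^\infty(\D)$ equal to $1$ near $K$. Since $\Delta(v^2)=2|V|^2$,
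\begin{equation}\label{loc}
\int_K|V|^2\le\int_\D\chi|V|^2=\frac12\int_\D v^2\Delta\chi\le C\int_{\D\cap\V}v^2.
\end{equation}
Consequently
\[
\int_\D HV\cdot V\ge(c'\kappa^2-C')\int_{\D\cap\V}v^2,
\]
with positive constants independent of $\alpha$ and $\kappa$. This is positive for large $\kappa$. In both cases, the real matrix $M(i\kappa)$ is invertible for some $\kappa>0$.
\end{proof}

This completes the proof of (I).

\subsection{An open question}

Remark 3.3 of \cite{BCN} asks whether a sign condition near certain parts of $\Gamma$, depending on the directions, is sufficient. It is enough to impose it where the waves first meet the inclusion. Let $h_n$ be the minimum of $\theta_n\cdot x$ on $\overline\D$, and let $\Gamma_n\subset\Gamma$ be the set where it is attained.

\begin{proposition}
Proposition \ref{main1} remains true if the open set $\V$ in Assumption \ref{A2} is only required to contain $\Gamma_1\cup\dots\cup\Gamma_N$.
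\end{proposition}

\begin{proof}
We only need to bound $\int_K|V|^2$ as in \eqref{loc}, for large $\kappa$. By compactness, there is $\delta>0$ such that $\theta_n\cdot x\ge h_n+2\delta$ on $K$ for all $n$. Choose $x_n\in\D\cap\V$ with $\theta_n\cdot x_n\le h_n+\delta$. For large $\kappa$, the ball with centre $x_n$ and radius $1/\kappa$ lies in $\D\cap\V$. Set $x=x_n+y/\kappa$ and use the independence of the functions $e^{-\theta_m\cdot y}$ on the unit ball. This gives
\[
\int_{\D\cap\V}v^2\ge c\,\kappa^{-d}\alpha_n^2e^{-2\kappa(h_n+\delta)},\qquad n=1,\dots,N,
\]
in the spirit of the enclosure method \cite{Ike2}. Hence
\[
\int_K|V|^2\le C\kappa^2\sum_n\alpha_n^2e^{-2\kappa(h_n+2\delta)}\le C'\kappa^{d+2}e^{-2\kappa\delta}\int_{\D\cap\V}v^2.\qedhere
\]
\end{proof}

\section{Far field invisibility}\label{inv}

From now on, $k>0$ is fixed and $A=\Id$. Moving the origin multiplies far fields by non zero factors. We may thus assume that $\D$ contains the closure of a ball $\mathcal B$ with centre $0$ and radius $R<\pi/(4k)$.

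\subsection{One incident direction}\label{one}

We choose the total field first and read $\rho$ off the equation. For real smooth functions $a>0$ and $\psi$, the field $u=ae^{ik\psi}$ satisfies
\[
\frac{\Delta u}{u}=\frac{\Delta a}{a}-k^2|\nabla\psi|^2+ik\,\frac{\dv(a^2\nabla\psi)}{a^2}.
\]
So $\rho=-\Delta u/(k^2u)$ is real as soon as $\dv(a^2\nabla\psi)=0$. For $a=a(r)$ and $\psi=p(r)\,\theta\cdot x$, we have
\[
\dv(a^2\nabla\psi)=\frac{\theta\cdot x}{r}\Big(a^2\big(rp''+(d+1)p'\big)+(a^2)'(rp'+p)\Big).
\]
Making this vanish is a linear equation of first order for $a^2$. Take a real non zero $\chi\in C_c^\infty(0,R)$ and a small $\eps>0$, and set
\begin{equation}\label{formula}
p=1+\eps\chi,\qquad a(r)=\exp\Big(\frac12\int_r^\infty\frac{tp''(t)+(d+1)p'(t)}{tp'(t)+p(t)}\,dt\Big),\qquad \rho=|\nabla\psi|^2-\frac{\Delta a}{k^2a}.
\end{equation}
The functions $p$ and $a$ are constant near $0$, so everything is smooth. Moreover $\rho=1+O(\eps)$ is positive, and $\Delta u+k^2\rho u=0$. Outside $\mathcal B$ we have $p=a=1$, hence $\rho=1$ and $u=e_\theta$. Thus $u$ solves \eqref{pb}.

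Suppose that $\rho\equiv1$. Then $u-e_\theta$ is a compactly supported solution of the Helmholtz equation, so it is zero. This gives $e^{ik\eps\chi(r)\theta\cdot x}\equiv1$, and by continuity $\chi\equiv0$, a contradiction. We have proved the following statement, which contains the first half of (II).

\begin{proposition}\label{main2}
Let $k>0$, $\D$ and $\theta\in\Sp$ be given. Formula \eqref{formula} defines a positive $\rho\not\equiv1$, with $\rho-1\in C_c^\infty(\D)$, for which the scattered field of $e_\theta$ is zero outside $\D$. In particular, its far field vanishes in every direction.
\end{proposition}

\subsection{Backscattering measurements}\label{many}

Let $\rho=1+q/k^2$, where $q\in C_c^\infty(\mathcal B)$ is real, radial and small in $L^\infty$. By \eqref{ff} and orthogonal invariance,
\[
u_{\rm s}^\infty(\omega,\theta)=c_d\,f_q(|\omega-\theta|),\qquad f_q(|\omega-\theta|):=\int q\,u_\theta\,\overline{e_\omega},
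\]
where $f_q$ is a continuous function on $[0,2]$. Given $0<t_1<\dots<t_J\le2$, we look for $q\ne0$ such that $f_q(t_j)=0$ for all $j$. For $g,h\in C[0,2]$, define
\[
(g*h)(|\omega-\theta|)=\int_\Sp g(|\omega-\eta|)\,h(|\eta-\theta|)\,d\eta.
\]
This product is commutative, as one sees from the reflection exchanging $\omega$ and $\theta$. We use two classical properties of $f_q$. Both come from the equation $u_\theta(x)=e_\theta(x)+\int\Phi(x-y)q(y)u_\theta(y)\,dy$.

\medskip
\noindent\emph{The optical theorem.} Eliminating $e_\omega$ by this equation gives
\[
f_q(|\omega-\theta|)=\int q\,u_\theta\overline{u_\omega}-\iint\overline{\Phi(x-y)}\,(qu_\theta)(x)\,\overline{(qu_\omega)(y)}\,dx\,dy.
\]
Subtract the conjugate of the same identity with $\omega$ and $\theta$ exchanged. Since $\im\Phi(x)=k|c_d|^2\int_\Sp e^{-ik\eta\cdot x}d\eta$, we obtain
\begin{equation}\label{opt}
\im f_q=k|c_d|^2\,f_q*\overline{f_q}.
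\end{equation}

\noindent\emph{The Born approximation.} By the Neumann series in $C(\overline{\mathcal B})$, the map $q\mapsto f_q$ is continuous for the uniform norms, and
\begin{equation}\label{born}
f_q=\beta_q+O(\|q\|_\infty^2),\qquad \beta_q(|\omega-\theta|):=\int q(x)\cos(k(\theta-\omega)\cdot x)\,dx.
\end{equation}
As $\mu$ runs through the real radial elements of $C_c^\infty(\mathcal B)$, the functions $\beta_\mu$ are dense in $C([0,2];\R)$. Indeed, take such an element $\phi\ge0$, $\phi\ne0$. Then $\beta_\phi>0$ because $2kR<\pi/2$. For a real polynomial $Q$ and $\mu=Q(-\Delta/k^2)\phi$, we have $\beta_\mu(t)=Q(t^2)\beta_\phi(t)$. Density follows from the Weierstrass theorem.

\medskip
By \eqref{opt}, it is enough to cancel $\re f_q$ and $f_q*\overline{f_q}$ at the points $t_j$. A narrow peak in the forward direction meets both conditions, and we shall make $f_q$ resemble such a peak.

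\begin{proposition}\label{main3}
Let $k>0$, $\D$ and $0<t_1<\dots<t_J\le2$ be given. There is a positive $\rho\not\equiv1$, with $\rho-1\in C_c^\infty(\D)$, such that $u_{\rm s}^\infty(\omega,\theta)=0$ whenever $|\omega-\theta|\in\{t_1,\dots,t_J\}$. In particular, one can achieve $\mathscr A(k)=0$ as soon as $\theta_m+\theta_n\ne0$ for all $m,n$.
\end{proposition}

\begin{proof}
For complex $g\in C[0,2]$, put
\[
\Psi(g)=\big(\re g(t_j),\,(g*\overline g)(t_j)\big)_{1\le j\le J}\in\R^{2J}.
\]
Let $2\delta>0$ be smaller than all the gaps between $0,t_1,\dots,t_J$, and let $h_0(t)=\max(0,1-t/\delta)$. The triangle inequality shows that $h_0*h_0$ vanishes for $t\ge2\delta$. Hence $\Psi(h_0)=0$ and, for real $h$,
\[
\Psi(h_0+h)=Lh+O(\|h\|_\infty^2),\qquad Lh=\big(h(t_j),\,2(h_0*h)(t_j)\big)_{1\le j\le J}.
\]
The forms $h\mapsto h(t_j)$ are Dirac masses at distinct points. The forms $h\mapsto(h_0*h)(t_j)$ are non zero measures without atoms, carried by the disjoint intervals $[t_j-\delta,t_j+\delta]$. These $2J$ forms are thus linearly independent. Choose real functions $h_1,\dots,h_{2J}$ which $L$ maps to the canonical basis, and set $G_\tau=h_0+\sum_{l\ge1}\tau_lh_l$. Then $\Psi(G_\tau)=\tau+O(|\tau|^2)$, so we can fix $\gamma>0$ such that
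\[
|\Psi(G_\tau)-\tau|\le\gamma/2\quad\mbox{and}\quad G_\tau(0)\ge1/2\qquad\mbox{for }|\tau|\le\gamma.
\]

Now choose $\mu_l$ with $\beta_{\mu_l}$ close to $h_l$, for $0\le l\le2J$, and then a small $\eps>0$. Set
\[
q_\tau=\eps\Big(\mu_0+\sum_{l\ge1}\tau_l\mu_l\Big),\qquad F_\tau=\eps^{-1}f_{q_\tau}.
\]
By \eqref{born}, these choices make $F_\tau$ as close to $G_\tau$ as we wish, uniformly for $|\tau|\le\gamma$. Since $\Psi$ is Lipschitz on bounded sets, we may assume that $|\Psi(F_\tau)-\tau|\le\gamma$ and $F_\tau(0)\ne0$ on this ball. The continuous map $\tau\mapsto\tau-\Psi(F_\tau)$ then sends the ball into itself, and Brouwer's theorem gives $\tau$ with $\Psi(F_\tau)=0$. By \eqref{opt}, $f_{q_\tau}(t_j)=0$ for every $j$. Also $q_\tau\ne0$, because $F_\tau(0)\ne0$.

For the last assertion, take as $t_j$ the distinct values of $|\theta_m+\theta_n|$.
\end{proof}

This completes the proof of (II).

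\begin{remark}
As in \cite{BCN}, the solution can be reached by iteration. The Neumann series may be differentiated termwise in $\tau$, so $F_\tau$ is also close to $G_\tau$ in the $C^1$ sense. The derivative of $\tau-\Psi(G_\tau)$ is $O(\gamma)$. With $\gamma$ small and the approximation good enough, the map in the proof is therefore a contraction.
\end{remark}

\begin{remark}\label{tetra}
Let $d=3$, and let $\theta_1,\dots,\theta_4$ be the vertices of a regular tetrahedron. The ten sums $\theta_m+\theta_n$ are non zero and distinct, so the hypothesis of \cite[Proposition 4.2]{BCN} holds. However, $\theta_1+\theta_2=-(\theta_3+\theta_4)$. The proof given there needs a function whose integral against $\cos(k(\theta_1+\theta_2)\cdot x)$ is $1$ and whose integral against $\cos(k(\theta_3+\theta_4)\cdot x)$ is $0$. The two cosines coincide, so there is no such function. For the same reason, the differential at $\rho=1$ is not onto the symmetric matrices, and the criterion of \cite{BBC} does not apply. Proposition \ref{main3} shows that the statement is true in this case as well.
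\end{remark}

\subsection{The forward direction}

In \cite[\S4.3]{BCN}, it is left open whether a real inclusion with $A=\Id$ can have zero far field in the direction of the incident wave. Proposition \ref{main2} shows that it can. This is consistent with the theorem that corners always scatter \cite{BPS}, since the contrast in \eqref{formula} is smooth. The ingredients of \S\ref{one} are those credited in the introduction, but we have not found the compactly supported example \eqref{formula} in the literature.

Radial inclusions cannot be used for this purpose: by \eqref{opt}, $f_q(0)=0$ forces $f_q\equiv0$. Taking complex conjugates shows that the inclusion \eqref{formula} is also invisible to $e_{-\theta}$. We do not know whether a real inclusion can be invisible in all directions to an arbitrary finite family of plane waves.

\end{document}
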